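\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\makeatletter
\renewcommand\paragraph%
  {\@startsection{paragraph}{4}{\z@}%
  {1.25ex \@plus1ex \@minus.2ex}{-1em}%
  {\normalfont\normalsize\bfseries}}
\makeatother

\newcommand*\Z{\mathbf Z}
\newcommand*\R{\mathbf R}
\newcommand*\cH{\mathcal H}
\DeclareMathOperator\SL{SL}

\newtheorem{Theorem}{Theorem}
\newtheorem{ExternalTheorem}{Theorem}
\renewcommand\theExternalTheorem{\Alph{ExternalTheorem}}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Corollary}[Proposition]{Corollary}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}

\begin{document}

\title{Noncongruence in $\cH(2)$ from one commutation relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hubert and Leli\`evre showed that the Veech group of a primitive
square-tiled surface in $\cH(2)$ with at least four squares is a
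noncongruence subgroup. We give a short proof, the same for all
orbits. It rests on the fact that the elementary matrices with
off-diagonal entries $r$ and $s$ commute modulo $rs$.
\end{abstract}

\maketitle

{\small Keywords: noncongruence subgroup, Veech group, origami}

{\footnotesize
\setcounter{tocdepth}{1}
\tableofcontents}

\section{Introduction}

A \textbf{square-tiled surface} is a connected translation surface
made of finitely many unit squares, glued right side to left side and
top to bottom. It is \textbf{primitive} if its relative periods
generate $\Z^2$. The group $\SL(2,\Z)$ permutes the primitive surfaces
with $n$ squares in a given stratum, and the stabiliser of such a
surface is its Veech group. This note is about whether that group is a
congruence subgroup, in the stratum $\cH(2)$ of genus two surfaces with
a single cone point.

\paragraph{Known results in $\cH(2)$.}
The groups in question are named after the orbits in the following
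classification, due to Hubert and Leli\`evre \cite{HL1} for prime $n$
and to McMullen \cite{Mc} in general.

\begin{ExternalTheorem}\label{thm:orbits}
Let $n\geqslant4$. The action of $\SL(2,\Z)$ on the primitive surfaces
of $\cH(2)$ with $n$ squares has a single orbit $C_n$ when $n$ is even,
and exactly two orbits $A_n$, $B_n$ when $n$ is odd.
\end{ExternalTheorem}

Write $\Gamma_{A_n}$, $\Gamma_{B_n}$, $\Gamma_{C_n}$ for the
corresponding stabilisers, which are defined up to conjugacy.

Schmith\"usen \cite{Sch}, following an idea of K\"uhnlein, proved that
$\Gamma_{C_4}$ is noncongruence. Hubert and Leli\`evre \cite{HL2}
extended this to all the groups above. For odd $n$ they assumed a
formula for the sizes of $A_n$ and $B_n$, later established by
Leli\`evre and Royer \cite{LR}. Their proof computes the level of each
group, applies Wohlfahrt's theorem, and compares indices through a case
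analysis that ends with an appeal to Catalan's conjecture.

Weitze-Schmith\"usen \cite{WS} found another approach, which gives
more: the image of each group modulo its Wohlfahrt level $\ell$ has
index $1$ or $3$. She splits $\SL(2,\Z/\ell\Z)$ into factors and
generates them with parabolic elements taken from different conjugates
of the group. One criterion handles $B_n$, and a refinement is needed
for the other orbits.

\paragraph{Statement of results.}
We reprove the main theorem of \cite{HL2}, with no hypothesis on the
sizes of the orbits.

\begin{Theorem}\label{thm:main}
None of the groups $\Gamma_{C_n}$ \textup($n\geqslant4$ even\textup),
$\Gamma_{A_n}$, $\Gamma_{B_n}$ \textup($n\geqslant5$ odd\textup) is a
congruence subgroup of $\SL(2,\Z)$.
\end{Theorem}

The proof uses one pair of cyclic permutations per orbit, one matrix
identity, and the pigeonhole principle. It involves no index, no level,
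no generation result in $\SL(2,\Z/N\Z)$ and no exceptional value of
$n$. Theorem~\ref{thm:orbits}, which the statement presupposes, is used
only to know that no orbit has been missed. We do not recover the finer
result of \cite{WS}.

\paragraph{Link with other congruence criteria.}
Our criterion, Proposition~\ref{prop:crit}, is a divisibility relation
among three cusp widths. Such relations go back to Larcher \cite{La}.
To our knowledge it is he who proved the sharper fact that the level of
a congruence subgroup divides the product of its widths at $0$ and
$\infty$. The weak form needed here has a proof of a few lines. The
commutation relation behind it is of a type that appears in Hsu's
congruence test \cite{Hsu}.

Parabolic elements with coprime exponents drive the criteria of
\cite{WS} and \cite{SW}. They also drive that of Chen \cite{Ch}, for
generators $x,y$ of a finite group such that $x$, $y$, $xy$ have
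pairwise coprime orders. Here only two of the three orders have to be
coprime, and this is what allows all orbits to be treated alike.

The surfaces we use are shears of the L-shaped surfaces of
\cite{HL2,WS}. Their cusp widths are known \cite{HL1,HL2}, and we prove
what we need about them. Telling $A_n$ from $B_n$ by the signs of
permutations is a form of the monodromy invariant studied by Zmiaikou
\cite{Zm}.

\section{Background}

\subsection{Square-tiled surfaces as pairs of permutations}
\label{sec:perm}

We use the standard dictionary, for which see \cite[\S2]{WS} and
\cite[\S2]{SW}. Permutations are composed from right to left.

Number the squares of a surface, and let $h(x)$ and $v(x)$ be the
squares to the right of $x$ and above $x$. This identifies square-tiled
surfaces with transitive pairs $(h,v)$ up to simultaneous conjugation.
A cycle of length $k$ of $hvh^{-1}v^{-1}$ corresponds to a vertex of
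angle $2\pi k$. So the surface is in $\cH(2)$ exactly when this
commutator is a $3$-cycle.

The group $\SL(2,\Z)$ is generated by
\[
T=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
U=\begin{pmatrix}1&0\\1&1\end{pmatrix},
\]
whose powers act by
\begin{equation}\label{eq:action}
T^r(h,v)=(h,vh^{-r}),\qquad U^s(h,v)=(hv^{-s},v).
\end{equation}

\subsection{Congruence subgroups}

For $N\geqslant1$, let $\Gamma(N)$ be the kernel of reduction modulo
$N$ on $\SL(2,\Z)$. A \textbf{congruence subgroup} is a subgroup
containing some $\Gamma(N)$. Since $\Gamma(N)$ is normal, this property
is invariant under conjugation. It can therefore be tested on the
stabiliser of any one surface of an orbit.

\section{Strategy for the proof of Theorem \ref{thm:main}}

\subsection{A necessary condition for congruence}

For all integers $r$ and $s$,
\begin{equation}\label{eq:commute}
T^rU^s=\begin{pmatrix}1+rs&r\\s&1\end{pmatrix}
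\equiv\begin{pmatrix}1&r\\s&1+rs\end{pmatrix}=U^sT^r \pmod{rs}.
\end{equation}

\begin{Proposition}\label{prop:crit}
Let $\SL(2,\Z)$ act on a set, and let $S$ be a point whose stabiliser
is a congruence subgroup. Let $a,b\geqslant1$ be such that $U^b$ fixes
$S$ and $T^a$ fixes $US$. Then $T^{ab^i}$ fixes $S$ for some
$i\geqslant0$.
\end{Proposition}

\begin{proof}
Suppose that $\Gamma(N)$ fixes $S$. Then two elements of $\SL(2,\Z)$
that agree modulo $N$ send $S$ to the same point. Pick $0\leqslant i<j$
with $b^i\equiv b^j\pmod N$, and set
\[
r=ab^i,\qquad s=1-b^{j-i}.
\]
Since $N\mid rs$, relation \eqref{eq:commute} gives
$U^sT^rS=T^rU^sS$. Since $s\equiv1\pmod b$, we have $U^sS=US$, and
since $a\mid r$, this point is fixed by $T^r$. Hence $U^sT^rS=U^sS$,
that is, $T^rS=S$.
\end{proof}

\subsection{Strategy}

We look in each orbit for a surface $S$ that satisfies the hypotheses
on $a$ and $b$, with $a<n$ and $b$ prime to $n$, and whose $T$-orbit
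has length $n$. The conclusion of Proposition~\ref{prop:crit} then
fails, because $n$ does not divide $ab^i$. The surfaces are constructed
in \S\,\ref{sec:surfaces}, and \S\,\ref{sec:orbits} shows that every
orbit contains one.

\section{The surfaces $S_b$ and three of their cusps}
\label{sec:surfaces}

\paragraph{Notation.}
Fix $n\geqslant4$ and $2\leqslant b\leqslant n-1$. Put $a=n+1-b$, so
that $2\leqslant a\leqslant n-1$. Number the squares by
$\Z/n\Z=\{1,\dots,n\}$ and let
\[
S_b=(\sigma,\tau),\qquad
\sigma=(1\ 2\ \cdots\ n),\qquad \tau=(1\ 2\ \cdots\ b).
\]

\begin{Lemma}\label{lem:surface}
\leavevmode
\begin{enumerate}
\item[(i)] $S_b$ is a primitive surface in $\cH(2)$.
\item[(ii)] $U^b$ fixes $S_b$, and $T^a$ fixes $US_b$.
\item[(iii)] If $T^r$ fixes $S_b$, then $n$ divides $r$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) The pair is transitive, and $\sigma\tau\sigma^{-1}\tau^{-1}$ is the
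$3$-cycle $(1\ \ b{+}1\ \ 2)$. Square $n$ is fixed by $\tau$ and square
$2$ by $\sigma\tau^{-1}$. This gives closed paths with periods $(0,1)$
and $(1,-1)$, which generate $\Z^2$.

(ii) We have $US_b=(\sigma\tau^{-1},\tau)$, where
$\sigma\tau^{-1}=(1\ \ b{+}1\ \ b{+}2\ \cdots\ n)$ has order $a$, and
$\tau$ has order $b$. Both claims follow from \eqref{eq:action}.

(iii) For a permutation $\rho$ of $\Z/n\Z$, consider its set of
displacements
\[
D(\rho)=\{\rho(x)-x : x\in\Z/n\Z\}.
\]
As $1-b\equiv a\pmod n$, the set $D(\tau)=\{0,1,a\}$ has three
elements. If $T^r$ fixes $S_b$, then some permutation commuting with
$\sigma$ conjugates $\tau$ to $\tau\sigma^{-r}$. Such a permutation is
a translation of $\Z/n\Z$, and conjugating by a translation does not
change $D$. Therefore
\[
D(\tau)=D(\tau\sigma^{-r})=D(\tau)-r,
\]
so $D(\tau)$ is a union of cosets of the subgroup $H$ generated by $r$.
If $H$ were nontrivial, it would have order $3$ and equal $\{0,1,a\}$.
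But a subgroup containing $1$ has order $n\geqslant4$. So $H$ is
trivial.
\end{proof}

\begin{Corollary}\label{cor:noncong}
If $b$ is prime to $n$, the stabiliser of $S_b$ is not a congruence
subgroup.
\end{Corollary}

\begin{proof}
Otherwise Proposition~\ref{prop:crit} and Lemma~\ref{lem:surface} give
$n\mid ab^i$ for some $i$. Then $n\mid a$, contradicting $0<a<n$.
\end{proof}

\begin{Remark}
The hypothesis $n\geqslant4$ was used only at the end of the proof of
(iii). For $n=3$ the set $D(\tau)$ is all of $\Z/3\Z$, and the
stabiliser is indeed a congruence subgroup, of level $2$ \cite{HL2}.
\end{Remark}

\section{Noncongruence of $\Gamma_{C_n}$, $\Gamma_{A_n}$ and
$\Gamma_{B_n}$}
\label{sec:orbits}

By Corollary~\ref{cor:noncong}, it suffices to find in each orbit a
surface $S_b$ with $b$ prime to $n$.

\subsection{Case of even $n\geqslant4$}

The only orbit is $C_n$. It contains $S_{n-1}$, and $n-1$ is prime to
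$n$.

\subsection{Case of odd $n\geqslant5$}

Both $n-1$ and $n-2$ are prime to $n$. By \eqref{eq:action}, the
property that $h$ and $v$ are both even permutations is invariant under
$\SL(2,\Z)$. It holds for $S_{n-2}$, whose two cycles have odd length.
It fails for $S_{n-1}$, where $\tau$ is a cycle of even length. These
two surfaces thus lie in different orbits, so one is in $A_n$ and the
other in $B_n$.

This proves Theorem~\ref{thm:main}.\qed

\end{document}
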